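\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\HH}{\mathrm H}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[A sharp Artin--Mumford criterion]{A sharp Artin--Mumford criterion for conic bundles in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\to B$ be a flat, generically smooth conic bundle between smooth proper varieties in characteristic two. We show that if $X$ is stably rational, then the discriminant has at most $1+\dim \HH^2(B,\Omega^1_B)$ Artin--Mumford components, and that this bound is attained for every value of $\dim \HH^2(B,\Omega^1_B)$. The case $\HH^2(B,\Omega^1_B)=0$ is the criterion of Ambrosi and Ancona. We prove that their vanishing hypothesis can be dropped when $\dim B\le 2$ and in no other dimension. The bound comes from a computation of the Brauer group of $X$, valid in any dimension and with arbitrary wild ramification.
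\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection*{The criterion of Ambrosi and Ancona}
Artin and Mumford \cite{AM} discovered that a disconnected discriminant can prevent a conic bundle from being stably rational. Their argument excludes characteristic two, a case treated by Ambrosi and Ancona \cite{AA}. This paper determines how far the latter result extends.

We work over an algebraically closed field $k$ of characteristic $2$. Call a conic bundle $f:X\to B$ \emph{regular} if it is flat with smooth generic fiber and $X$, $B$ are smooth, proper and connected. A connected component of the discriminant is \emph{Artin--Mumford} if some fiber over it is a double line, or if the two lines of the fibers over it form a nontrivial double cover.

\begin{theorem}[{\cite[Theorems 1.2 and 7.10]{AA}}]\label{thm:AA}
Let $f:X\to B$ be a regular conic bundle. Suppose that two connected components of the discriminant contain a double line or, more generally, are Artin--Mumford. If $\HH^2(B,\Omega^1_B)=0$, then $X$ is not stably rational.
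\end{theorem}

\subsection*{The sharp criterion}
Write $h^{1,2}(B)=\dim \HH^2(B,\Omega^1_B)$. Our main result applies over every base.

\begin{theorem}\label{thm:main}
Let $f:X\to B$ be a regular conic bundle whose discriminant has $r$ Artin--Mumford components. Assume one of the following.
\begin{enumerate}
\item $r\ge h^{1,2}(B)+2$.
\item $r\ge 2$ and $\dim B\le 2$.
\end{enumerate}
Then $X$ has no decomposition of the diagonal. In particular, it is not stably rational.
\end{theorem}

The inequality in (1) cannot be improved for any value of $h^{1,2}(B)$.

\begin{theorem}\label{thm:sharp}
For all $h\ge 0$ and $n\ge 5$ there is a regular conic bundle $X\to B$ with $h+1$ Artin--Mumford components such that $B$ is projective of dimension $n$, $h^{1,2}(B)=h$, and $X$ is rational.
\end{theorem}

\subsection*{Comparison between the two criteria}
The proof of Theorem \ref{thm:AA} exhibits one torsion class in crystalline cohomology. We use the Brauer group instead, and we determine it.

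\begin{theorem}\label{thm:Br}
Let $f:X\to B$ be a regular conic bundle with $r\ge 1$ Artin--Mumford components. There is an exact sequence
\[
0\to \Br(B)\to \Br(X)\to (\ZZ/2)^r/\langle(1,\dots,1)\rangle\to \HH^3(B,\Gm).
\]
If $\HH^2(B,\OO_B)=\HH^3(B,\OO_B)=0$, then $\Br(X)/\Br(B)\simeq(\ZZ/2)^s$ with
\[
r-1-h^{1,2}(B)\le s\le r-1 .
\]
\end{theorem}

The proof does not use residues, so wild ramification causes no difficulty. When $\HH^2(B,\OO_B)$ and $\HH^3(B,\OO_B)$ vanish, for instance when $B$ is rational, the same circle of ideas removes the flatness of $f$ and the smoothness of $X$ from the irrationality criterion. It is then enough that $X$ be smooth along one double line over each of $h^{1,2}(B)+2$ components (Theorem \ref{thm:singular}).

\subsection*{Rational examples with double lines}
The conic bundles of Theorem \ref{thm:sharp} have no double lines. One could therefore still hope that double lines over two components always force irrationality, with no hypothesis on $B$. This is false as soon as $\dim B\ge3$.

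\begin{theorem}\label{thm:double}
There are regular conic bundles $X\to B$, with $B$ projective and $X$ rational, of each of the following two kinds.
\begin{enumerate}
\item The base is rational, of any given dimension $n\ge 3$. The discriminant has two connected components, and each contains a double line.
\item The base has any given dimension $n\ge4$. The discriminant has any given number $r\ge1$ of connected components, all singular fibers are double lines, and $h^{1,2}(B)=4(r-1)$.
\end{enumerate}
\end{theorem}

Suppose one counts only the components containing a double line. Their maximal number, for $X$ stably rational and $h^{1,2}(B)\le h$, then lies between $\lfloor h/4\rfloor+1$ and $h+1$. We do not determine the exact value of this restricted maximum.

\begin{remark}
In characteristic different from $2$, the Brauer group of a standard conic bundle over a rational surface is classical \cite{AM,Zag}. Threefold bases with vanishing $\HH^3(B,\ZZ/2)$ are studied in \cite{ABBP}. In characteristic $2$, the formula of \cite{ABBB2} concerns tame conic bundles over surfaces and assumes the existence of auxiliary conic bundles. The crystalline obstruction used in \cite{AA} has since been shown to be a birational invariant \cite{PV}.
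\end{remark}

\subsection*{Organization of the paper}
Sections 2 and 3 fix notation and collect basic facts. Section 4 computes the Brauer group, and Section 5 deduces the irrationality criteria. Section 6 describes an elementary transformation which removes a divisor from the discriminant. Theorem \ref{thm:sharp} is proved in Section 7 and Theorem \ref{thm:double} in Section 8.

\section{Notation and conventions}\label{sec:notation}
\begin{enumerate}
\item Varieties are defined over $k$, and points are closed unless stated otherwise.
\item Cohomology is \'etale and $\Br(Y)=\HH^2(Y,\Gm)$. For $Y$ regular, noetherian and integral, $\Br(Y)$ is the subgroup of the Brauer group of the function field formed by the classes which extend over every point of codimension one \cite[\S\S3.5, 3.7]{CTS}. We refer to this as purity.
\item For a vector bundle $\mathcal E$, the bundle $\PP(\mathcal E)$ parametrizes its one-dimensional subspaces.
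\item Let $Y$ be smooth and proper. Blowing up a smooth center $Z$ of codimension at least two adds $h^1(\OO_Z)$ to $h^{1,2}(Y)$. Passing to a projective bundle of positive relative dimension adds $h^1(\OO_Y)$. See \cite{RYYY}.
\item As in \cite{AA}, a \emph{cross} is a conic made of two distinct lines.
\end{enumerate}

\section{Lines in the fibers of a conic bundle}
This section collects standard facts; see \cite{Tan} and \cite[\S3]{AA}. We fix a smooth connected variety $B$.

\subsection*{The discriminant}
A conic bundle is the zero scheme $X\subset\PP(\mathcal E)$ of a quadratic form $q$ on a rank three bundle $\mathcal E$ over $B$, with values in a line bundle $\mathcal L$. We always assume that the generic fiber is smooth. The map $f:X\to B$ is flat where $q$ does not vanish identically, and there $Rf_*\OO_X=\OO_B$. If locally
\[
q=s_{aa}a^2+s_{bb}b^2+s_{cc}c^2+s_{ab}ab+s_{ac}ac+s_{bc}bc,
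\]
the discriminant is the Cartier divisor $\Delta$ with equation
\begin{equation}\label{eq:disc}
s_{ab}s_{bc}s_{ac}+s_{ab}^2s_{cc}+s_{ac}^2s_{bb}+s_{bc}^2s_{aa}.
\end{equation}

\begin{lemma}\label{lem:local}
Let $p\in\Delta$. The multiplicity of $\Delta$ at $p$ is at least $2$ if $X_p$ is a double line, and at least $3$ if $q$ vanishes at $p$. If $X_p$ is a cross, then \'etale locally $q=ab+\pi c^2$, where $\pi$ is an equation of $\Delta$. Hence $\Delta$ is smooth at $p$ if and only if $X_p$ is a cross along which $X$ is smooth.
\end{lemma}
\begin{proof}
The multiplicities are read from \eqref{eq:disc}. Near a cross one splits off a nondegenerate plane, which becomes hyperbolic on an \'etale cover. The last assertion follows from this normal form.
\end{proof}

\subsection*{Artin--Mumford components}
Let $f$ be regular. Let $\wt\Delta\subset\PP(\mathcal E^\vee)$ be the reduced scheme of lines contained in the fibers. The map $\tau:\wt\Delta\to\Delta$ is finite, and it is an \'etale double cover over the locus of crosses. For a connected component $D$ of $\Delta$, put $\wt D=\tau^{-1}(D)$.

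Given a locally constant function $e:\wt\Delta\to\ZZ$, let $\tr(e)(p)$ be the sum of its values on the lines of $X_p$, a double line being counted twice. This function is locally constant. Indeed, $\tau$ is \'etale near a cross. If $X_p$ is a double line, then $\tau^{-1}(p)$ is one point and $\tau$ is closed, so $e$ is constant over a neighborhood of $p$. The same holds after \'etale base change, and we get a morphism of sheaves $\tr:\tau_*\ZZ\to\ZZ_\Delta$.

\begin{lemma}\label{lem:AM}
A connected component $D$ is Artin--Mumford if and only if $\wt D$ is connected. The image of $\tr:\HH^0(\wt D,\ZZ)\to\ZZ$ is $2\ZZ$ in this case, and $\ZZ$ otherwise.
\end{lemma}
\begin{proof}
The characteristic functions of the connected components of $\wt D$ have positive constant traces, whose sum is $2$. If $\wt D$ is disconnected, both traces are $1$. Then $D$ contains no double line and the double cover is trivial. The remaining assertions are immediate.
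\end{proof}

\subsection*{The class of a conic}
Let $K$ be a field of characteristic $2$. Write $[s,t)\in\Br(K)$ for the class of the conic $a^2+ab+sb^2=tc^2$. We use the following facts \cite[\S\S5.2, 5.4, 9.2]{GS}.

The rule $s\,dt/t\mapsto[s,t)$ defines a homomorphism $\Omega^1_K\to\Br(K)$. A smooth conic $C$ is determined by its class $[C]$, and $[C]$ generates the kernel of $\Br(K)\to\Br(K(C))$. If a ternary form of discriminant $\delta\neq0$ restricts to $a^2+sab+s'b^2$ on a plane, with $s\ne0$, then splitting off this plane gives
\begin{equation}\label{eq:class}
[C]=[s'/s^2,\delta).
\end{equation}
Finally,
\begin{equation}\label{eq:swap}
\text{if }[C'']=[C]+[C'],\text{ then }C\times C''\text{ is birational to }C\times C',
\end{equation}
because $C'$ and $C''$ are isomorphic over $K(C)$.

\section{The Brauer group of a conic bundle}
In this section we construct the exact sequence of Theorem \ref{thm:Br}. The main point is a description of the relative Picard sheaf. We fix a regular conic bundle $f:X\to B$ and put $\mathcal P=R^1f_*\Gm$.

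\begin{proposition}\label{prop:pic}
One has $R^2f_*\Gm=0$, and there is an exact sequence
\[
0\to\mathcal P\to\ZZ_B\oplus\tau_*\ZZ\to\ZZ_\Delta\to0 .
\]
The first map records the degrees on the fibers and on the lines. The second is $(d,e)\mapsto d-\tr(e)$.
\end{proposition}
\begin{proof}
It suffices to consider the stalks at a closed point $p$. Let $A$ be the henselization of $\OO_{B,p}$.

A line bundle on $X_p$ of degree zero on each reduced component is trivial. For a double line this holds because the ideal of the reduced line is $\OO_{\PP^1}(-1)$, which has no $\HH^1$. Since $\HH^1(X_p,\OO)=0$, a line bundle on $X_A$ which is trivial on $X_p$ is trivial, by cohomology and base change. So line bundles on $X_A$ are determined by their degrees on the reduced components of $X_p$.

All degrees occur. For a double line use $\OO(1)$. For a reduced fiber use sections through smooth points, which exist by Hensel's lemma. This proves the exactness of the sequence.

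The stalk of $R^2f_*\Gm$ is $\Br(X_A)$. As $X_A$ is regular and projective over $A$, each of its elements is the class of an Azumaya algebra $\mathcal B$, by Gabber's theorem \cite[\S4.2]{CTS}. The Brauer group of the proper curve $X_p$ vanishes \cite[\S5.6]{CTS}, so $\mathcal B$ splits on $X_p$. The obstructions to lifting the splitting to the successive infinitesimal neighborhoods lie in the $\HH^2$ of coherent sheaves on a curve, and hence vanish. By Grothendieck's existence theorem $\mathcal B$ splits over the completion of $A$. By Artin approximation \cite{Art} it splits on $X_A$.
\end{proof}

\begin{proof}[Construction of the sequence of Theorem \ref{thm:Br}]
Proposition \ref{prop:pic} gives an exact sequence
\[
\ZZ\oplus\HH^0(\wt\Delta,\ZZ)\to\HH^0(\Delta,\ZZ)\to\HH^1(B,\mathcal P)\to\HH^1(B,\ZZ)\oplus\HH^1(\wt\Delta,\ZZ).
\]
The last group is torsion free, because $\HH^0(Y,\ZZ)\to\HH^0(Y,\ZZ/m)$ is surjective for every noetherian scheme $Y$. By Lemma \ref{lem:AM}, the cokernel of the first map is $(\ZZ/2)^r/\langle(1,\dots,1)\rangle$. This is therefore the torsion subgroup of $\HH^1(B,\mathcal P)$.

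As $R^2f_*\Gm=0$, the Leray spectral sequence gives an exact sequence
\[
\mathrm{Pic}(X)\to\HH^0(B,\mathcal P)\to\Br(B)\to\Br(X)\to\HH^1(B,\mathcal P)\to\HH^3(B,\Gm).
\]
Since $\Br(X)$ is torsion, we may replace $\HH^1(B,\mathcal P)$ by its torsion subgroup.

It remains to see that $\HH^0(B,\mathcal P)\to\Br(B)$ is zero. A global section of $\mathcal P$ has even degree, by Lemma \ref{lem:AM} and because $r\ge1$. After subtracting a multiple of $\OO(1)$ it has degree zero, so it vanishes at the generic point. Its image in $\Br(B)\subset\Br(k(B))$ is then zero.
\end{proof}

\section{The numerical criterion}
Here we bound the last term in the sequence of Theorem \ref{thm:Br} and deduce the irrationality statements. The semilinear algebra below is standard; compare \cite[\S3]{PV}.

\begin{lemma}\label{lem:bound}
Let $B$ be smooth and proper, with $\HH^2(B,\OO_B)=\HH^3(B,\OO_B)=0$. Then
\[
\dim_{\mathbb F_2}\HH^3(B,\Gm)[2]\le h^{1,2}(B).
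\]
\end{lemma}
\begin{proof}
Let $\nu=\Gm/\Gm^2$. Let $i:\mathcal Z\to\Omega^1_B$ be the inclusion of the closed forms, and let $C:\mathcal Z\to\Omega^1_B$ be the Cartier operator, so that $C(c^2x)=cC(x)$. There are exact sequences \cite[III.4.14]{Mil}
\[
0\to\nu\to\mathcal Z\xrightarrow{i-C}\Omega^1_B\to0,\qquad
0\to\OO_B/\OO_B^2\to\mathcal Z\xrightarrow{C}\Omega^1_B\to0 .
\]
The group $\HH^2(B,\nu)$ surjects onto $\HH^3(B,\Gm)[2]$, so we bound its dimension.

The hypothesis gives $\HH^2(B,\OO_B/\OO_B^2)=0$. Hence $C$ is surjective on $\HH^1$ and injective on $\HH^2$. Choose a Frobenius-linear section $\sigma$ of $C$ on $\HH^1$. Then $(i-C)\sigma=i\sigma-1$ is surjective, because $i\sigma$ is a Frobenius-linear endomorphism of a finite-dimensional vector space over an algebraically closed field. It follows that
\[
\HH^2(B,\nu)=\{x\in\HH^2(B,\mathcal Z): ix=Cx\}.
\]

Let $x_1,\dots,x_m$ be $\mathbb F_2$-independent elements of this group. We claim that the $Cx_j\in\HH^2(B,\Omega^1_B)$ are $k$-independent. Otherwise take a relation $\sum c_jCx_j=0$ of minimal support, with one coefficient equal to $1$. The injectivity of $C$ gives $\sum c_j^2x_j=0$. Applying $i$ gives $\sum c_j^2Cx_j=0$. By minimality $c_j^2=c_j$ for all $j$, which contradicts the independence of the $x_j$.
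\end{proof}

Lemma \ref{lem:bound} completes the proof of Theorem \ref{thm:Br}. Recall now that a smooth proper stably rational variety has a decomposition of the diagonal. This property has the following consequences, collected in \cite[Theorems 7.3 and 7.7]{AA}.

\begin{theorem}[\cite{ABBB1,CR,Tot}]\label{thm:known}
Let $X$ be a smooth proper connected variety with a decomposition of the diagonal. Then $\Br(X)=0$, and $\HH^i(X,\OO_X)=\HH^0(X,\Omega^i_X)=0$ for all $i>0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $X$ has a decomposition of the diagonal. Then $\Br(X)=0$ and $\HH^i(B,\OO_B)=\HH^i(X,\OO_X)=0$ for $i>0$. Theorem \ref{thm:Br} gives $r\le h^{1,2}(B)+1$, which excludes (1).

As $f$ is generically smooth, $\HH^0(B,\Omega^1_B)$ injects into $\HH^0(X,\Omega^1_X)=0$. If $B$ is a surface, Serre duality gives $h^{1,2}(B)=0$. This vanishing is trivial in smaller dimension, so (2) is excluded as well.
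\end{proof}

We now allow singularities. The \emph{ramification divisor} of a class in $\Br(k(B))$ is the union of the prime divisors over whose generic point the class does not extend. The idea of using a class which carries only part of the ramification comes from \cite{AM,CTO}.

\begin{theorem}\label{thm:singular}
Let $B$ be smooth, proper and connected, with $\HH^2(B,\OO_B)=\HH^3(B,\OO_B)=0$. Let $X\to B$ be any conic bundle with smooth generic fiber $X_\eta$, and put $h=h^{1,2}(B)$. Assume one of the following.
\begin{enumerate}
\item The ramification divisor of $[X_\eta]$ has at least $h+2$ connected components.
\item At least $h+2$ connected components of $\Delta$ contain a point whose fiber is a double line along which $X$ is smooth.
\end{enumerate}
Then the function field of $X_\eta$ is not stably rational over $k$.
\end{theorem}
\begin{proof}
Let $\alpha=[X_\eta]$ and let $R\subset\Delta$ be its ramification divisor. Let $p$ be a point as in (2), and let $A$ be the henselization of $\OO_{B,p}$. If $p\notin R$, then $\alpha$ vanishes over the fraction field of $A$, since $\Br(A)=0$. The closure of a rational point of the conic is then a Cartier divisor of relative degree one on the regular scheme $X_A$. This is impossible, since line bundles on a double line have even degree. So $p\in R$, and (2) implies (1).

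Assume (1). Let $R_1,\dots,R_m$ be the connected components of $R$, and put $U=B-R$. Consider the exact sequence
\[
\Br(U)\xrightarrow{(\partial_j)}\bigoplus_{j=1}^m\HH^3_{R_j}(B,\Gm)\to\HH^3(B,\Gm).
\]
A class extends across a union of components $R_j$ exactly when the corresponding $\partial_j$ vanish on it. By purity $\alpha\in\Br(U)$, and each $\partial_j\alpha$ has order $2$.

By Lemma \ref{lem:bound}, the space of $\mathbb F_2$-linear relations among the images of the $\partial_j\alpha$ in $\HH^3(B,\Gm)$ has dimension at least $2$. Hence there are a nonempty proper subset $J\subset\{1,\dots,m\}$ and a class $\beta\in\Br(U)$ with $\partial_j\beta=\partial_j\alpha$ for $j\in J$ and $\partial_j\beta=0$ for $j\notin J$. Thus $\beta\notin\{0,\alpha\}$. Moreover, near any point of $B$, one of $\beta$ and $\beta-\alpha$ extends.

Suppose that a purely transcendental extension $F$ of the function field of $X_\eta$ is $k(\PP^N)$. Then $\beta_F=(\beta-\alpha)_F$ is nonzero. The map $\PP^N\dashrightarrow B$ is defined in codimension one, so $\beta_F$ extends over all points of codimension one. By purity it lies in $\Br(\PP^N)=0$, a contradiction.
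\end{proof}

\section{Removing a divisor from the discriminant}
The constructions below need a variant of the usual elementary transformations (compare \cite[\S6]{AA}). In this variant the chosen line is only defined on the normalization of a divisor.

\begin{proposition}\label{prop:erase}
Let $X\subset\PP(\mathcal E)$ be a conic bundle over a smooth variety $B$, and let $T\subset B$ be a reduced divisor. Let $\wt T\subset\PP(\mathcal E^\vee)$ be a smooth closed subvariety. Assume the following.
\begin{enumerate}
\item The lines parametrized by $\wt T$ are contained in $X$.
\item The projection induces a finite birational map $\rho:\wt T\to T$ whose fibers have length at most $2$.
\end{enumerate}
Then there is a conic bundle over $B$ which agrees with $X$ outside $T$ and whose discriminant is the divisor $\Delta-T$.
\end{proposition}
\begin{proof}
The tautological map $\mathcal E\to\rho_*\OO_{\wt T}(1)$ is surjective, since linear forms surject onto any subscheme of $\PP^2$ of length at most $2$. Its target is Cohen--Macaulay with support of codimension one, so it has projective dimension one. The kernel $\mathcal E'$ is thus a vector bundle, and $\det\mathcal E'=\det\mathcal E\otimes\OO(-T)$.

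If $v$ is a local section of $\mathcal E'$, then $q(v)$ vanishes on $\wt T$ by (1), hence on $T$. So $q$ restricts to a form on $\mathcal E'$ with values in $\mathcal L(-T)$. A change of basis multiplies \eqref{eq:disc} by the square of the determinant, and \eqref{eq:disc} is cubic in $q$. The new discriminant is therefore $\Delta+2T-3T$.
\end{proof}

\section{Optimality of the bound}
In this section we prove Theorem \ref{thm:sharp}. We start from one example and then modify the base birationally, creating one new component at each step.

\begin{definition}
A regular conic bundle $X\to B$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item $B$ is projective of dimension $5$ and $X$ is rational.
\item There are no double lines, and all components of $\Delta$ are Artin--Mumford.
\item Some component $D$ satisfies $\HH^1(\wt D,\OO_{\wt D})=0$.
\end{enumerate}
\end{definition}

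\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Take the conic bundle of Proposition \ref{prop:base} and apply Proposition \ref{prop:step} $h$ times. The result is admissible, has $h+1$ components, and satisfies $h^{1,2}(B)\le h$. Equality holds by Theorem \ref{thm:main}. For $n>5$, multiply $X$ and $B$ by $\PP^{n-5}$. This preserves $h^{1,2}(B)$, because $h^1(\OO_B)=h^1(\OO_X)=0$.
\end{proof}

\subsection*{Locally toric modifications}
A proper birational morphism $g:Y'\to Y$ of smooth varieties is \emph{locally toric} if, \'etale locally on $Y$, it is the pull-back of a smooth toric modification of $\mathbb A^m$ along a smooth map $Y\to\mathbb A^m$.

\begin{lemma}\label{lem:toric}
Let $g:Y'\to Y$ be locally toric, and let $\wt E$ be the normalization of its exceptional divisor $E$. Then $g_*\Omega^1_{Y'}=\Omega^1_Y$, $R^1g_*\Omega^1_{Y'}=g_*\OO_{\wt E}$, and the higher direct images vanish. In particular, if $Y$ is proper, then
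\[
h^{1,2}(Y')\le h^{1,2}(Y)+h^1(Y,g_*\OO_{\wt E})\le h^{1,2}(Y)+h^1(\OO_{\wt E}).
\]
\end{lemma}
\begin{proof}
The residue sequence of the normal crossing divisor $E$ gives a map $g_*\OO_{\wt E}\to R^1g_*\Omega^1_{Y'}$. The assertions on direct images are then local.

Let $\partial$ and $\partial'=\bigcup\partial'_j$ be the toric boundaries. We have $\Omega^1_{Y'}(\log\partial')=g^*\Omega^1_Y(\log\partial)$. The structure sheaves of $Y'$ and of the $\partial'_j$ have no higher direct images, by toric vanishing \cite{Dan}. So the residue sequence of $\partial'$ gives $R^ig_*\Omega^1_{Y'}=0$ for $i\ge2$, and an exact sequence
\[
0\to g_*\Omega^1_{Y'}\to\Omega^1_Y(\log\partial)\to\bigoplus_j g_*\OO_{\partial'_j}\to R^1g_*\Omega^1_{Y'}\to0 .
\]
The map to the nonexceptional summands is the residue map of $\partial$. It is surjective, and its kernel $\Omega^1_Y$ maps to zero in all summands. Hence $g_*\Omega^1_{Y'}=\Omega^1_Y$, and the exceptional summands map isomorphically onto $R^1g_*\Omega^1_{Y'}$. The inequalities follow from the Leray spectral sequence.
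\end{proof}

\subsection*{The first example}
We use the lines on a linear system of quadric surfaces. This geometry underlies the example of Artin and Mumford, and also those of Ottem and Rennemo \cite{OR}.

\begin{proposition}\label{prop:base}
There is an admissible conic bundle with connected nonempty discriminant and $h^{1,2}(B)=0$.
\end{proposition}
\begin{proof}
\emph{Step 1: the linear system.} Let $V=k^4$ and let $L\simeq\PP^5$ be a general linear subspace of the space $\PP^9$ of quadrics in $\PP(V)$. The double planes have codimension $6$, so $L$ avoids them. The pairs of distinct planes form a smooth subvariety of codimension $3$, which $L$ meets transversally in a smooth projective surface $Z$.

Ordering the two planes gives an \'etale double cover $\wt Z\to Z$. The surface $\wt Z\subset\PP^3\times\PP^3$ is a complete intersection of four divisors of type $(1,1)$. The Koszul complex shows that $\wt Z$ is connected and that $\HH^1(\wt Z,\OO)=0$.

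\emph{Step 2: the variety of lines.} Let $G=\mathrm{Gr}(2,V)$, with tautological subbundle $\mathcal S$, and let
\[
Y=\{(\ell,Q)\in G\times L:\ell\subset Q\}.
\]
It is defined by the restriction map $\phi:\OO_G^6\to S^2\mathcal S^\vee$. The projectivized cokernel of $\phi$ parametrizes the pairs $(\ell,\sigma)$, where $\sigma\in L^\perp\simeq\PP^3$ is a symmetric tensor lying in $\mathcal S_\ell\otimes\mathcal S_\ell$.

In the dual $\PP^9$, the tensors of rank one form a threefold, which $L^\perp$ avoids. A tensor of rank two determines $\ell$ as its image, and these tensors form a smooth sixfold, which $L^\perp$ meets transversally. Hence the projectivized cokernel is finite and reduced.

So $\phi$ is surjective outside finitely many points. Near each of them it is equivalent to $\mathrm{id}_2\oplus(g_1,\dots,g_4)$, where the $g_j$ are local coordinates on $G$. There $Y$ is the hypersurface $\sum g_jy_j=0$ in $G\times\PP^3$. Thus $Y$ is smooth. Its blow-up along the fibers $\PP^3$ is a $\PP^2$-bundle over the blow-up of $G$ at these points. Therefore $Y$ is rational and $h^{1,2}(Y)=0$.

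\emph{Step 3: the conic bundle.} Away from the double planes, a family of quadric surfaces is \'etale locally pulled back from the family $xy=b(z,w)$ over the space $\mathbb A^3$ of binary quadratic forms $b$. For the universal family of quadratic forms the map to $\mathbb A^3$ can be taken smooth. For $L$ it is smooth along $Z$, by transversality.

Let $l,m$ denote linear forms in $z,w$. The scheme of lines of the model family is covered by three charts. The first is $\mathbb A^4=\{(l,m)\}$, with $b=lm$ and with the line $x=l$, $y=m$. The second consists of the lines $l=sx$, $y=sm$, where $b=lm$, $l\neq0$, and $(s,l,m)$ is taken up to $(cs,cl,c^{-1}m)$. The third is obtained by exchanging $(x,l)$ and $(y,m)$. The tensor $l\otimes m$ defines a map to the cone $M$ over $\PP^1\times\PP^1$, which is a double cover of $\mathbb A^3$. This map is the Stein factorization. Away from the vertex it is smooth with fibers $\PP^1$.

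Restricting the universal Stein factorization to $L$, we get maps $Y\to\overline B\to L$ which are locally pulled back from this model. The vertex gives a copy of $Z$ in $\overline B$. Since $Y$ is smooth, $\overline B$ is smooth outside $Z$. Let $B$ be the blow-up of $\overline B$ along $Z$. It is smooth and projective, and its exceptional divisor $D\to Z$ is a smooth quadric surface bundle.

Let $X$ be the blow-up of $Y$ along the inverse image of $Z$. The center has ideal $(l_1,l_2)(m_1,m_2)$ in the first chart and $(m_1,m_2)$ in the second. So $X$ is smooth and $X\to Y$ is locally toric. Over the first chart, $f:X\to B$ is given by $\pi=\xi\eta$, where $\pi$ is an equation of $D$ and $\xi,\eta$ are equations of the two exceptional divisors. Over the other charts $f$ is smooth.

Thus $f$ is flat, and its fibers are smooth rational curves outside $D$ and crosses over $D$. The relative anticanonical embedding makes it a regular conic bundle with discriminant $D$. The two lines of a cross correspond to the planes $x=0$ and $y=0$, so $\wt D=D\times_Z\wt Z$. By Steps 1 and 2, $f$ is admissible.

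\emph{Step 4: the Hodge number.} The exceptional divisor of $X\to Y$ is $X_D$, whose normalization is a $\PP^1$-bundle over $\wt D$. Lemma \ref{lem:toric} gives $h^{1,2}(X)=0$. Since $f_*\Omega^1_X=\Omega^1_B$ \cite[Proposition 4.4]{AA}, the Leray spectral sequence yields an exact sequence
\[
\HH^1(X,\Omega^1_X)\to\HH^0(B,R^1f_*\Omega^1_X)\to\HH^2(B,\Omega^1_B)\to0 .
\]
The trace maps of the conics and of the lines define a morphism
\[
R^1f_*\Omega^1_X\to\OO_B\oplus\tau_*\OO_{\wt D},
\]
which sends the first Chern class of a line bundle to its degrees.

\'Etale locally near $D$, the variety $X$ is the blow-up of $B\times\PP^1$ along $D\times\{0\}$. There $R^1f_*\Omega^1_X=\OO_B\oplus\OO_D$, generated by the classes of $\OO_{\PP^1}(1)$ and of the exceptional divisor. Their images are $(1;1,0)$ and $(0;1,-1)$. So the morphism is injective, and its image consists of pairs $(d,e)$ with $d|_D=\Tr(e)$.

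For a global section, $e$ is constant because $\wt D$ is connected, and $d=2e=0$. Hence $\HH^0(B,R^1f_*\Omega^1_X)$ is spanned by $c_1(\OO_X(1))$, which comes from $\HH^1(X,\Omega^1_X)$. Therefore $h^{1,2}(B)=0$.
\end{proof}

\subsection*{Creating a component}
\begin{proposition}\label{prop:step}
Let $X\to B$ be admissible with $r$ components. There is an admissible conic bundle $X'\to B'$, birational to it, with $r+1$ components and $h^{1,2}(B')\le h^{1,2}(B)+1$.
\end{proposition}
\begin{proof}
Let $D$ be a component with $\HH^1(\wt D,\OO)=0$, and let $\iota$ be the free involution of the fourfold $\wt D$. Let $\mathcal M$ be a high power of an ample line bundle on $\wt D$. For every $x$, its sections realize arbitrary first-order jets at $x$ and $\iota x$ simultaneously. By the usual dimension count, a general $\wt W\in|\mathcal M|$ is smooth and transversal to $\iota\wt W$. Put $\wt Z=\wt W\cap\iota\wt W$ and $Z=\wt Z/\iota$.

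The inverses of $\mathcal M$, $\iota^*\mathcal M$ and $\mathcal M\otimes\iota^*\mathcal M$ have no cohomology in degrees less than $4$. So $\wt W$ and $\wt Z$ are connected and have $h^1(\OO)=0$. The Hochschild--Serre spectral sequence gives
\[
\HH^1(Z,\OO_Z)=\HH^1(\ZZ/2,k)=k .
\]

Let $W\subset D$ be the image of $\wt W$. It is smooth outside $Z$. Near a point of $Z$ there are \'etale coordinates $\pi,u,v,\dots$ on $B$ with $D=\{\pi=0\}$ and $W=\{\pi=uv=0\}$. The two branches of $W$ lift to different sheets of $\wt D$.

The blow-up of $B$ along $W$ is locally $\{\pi\lambda_1=uv\lambda_0\}\subset B\times\PP^1$. The strict transform $D'=\{\lambda_0=0\}$ is isomorphic to $D$. The singular locus is the copy $\{\pi=u=v=\lambda_1=0\}$ of $Z$. It is a family of threefold nodes, disjoint from $D'$. Blow it up to obtain a smooth variety $B'$ and a locally toric morphism $g:B'\to B$.

Let $F$ be the exceptional divisor of the second blow-up, a smooth quadric surface bundle over $Z$. Let $T$ be the strict transform of the first exceptional divisor. Then
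\[
g^*D=D'+T+F,\qquad D'\cap F=\emptyset .
\]
The divisor $T$ has one smooth local branch over each branch of $W$. Its normalization $\wt T$ therefore maps to $\wt W$ and is closed in $B'\times_B\wt D$. Lemma \ref{lem:toric} gives
\[
h^{1,2}(B')\le h^{1,2}(B)+h^1(\OO_{\wt W})+h^1(\OO_Z)=h^{1,2}(B)+1 .
\]

Apply Proposition \ref{prop:erase} to $X\times_BB'$ and $\wt T$, and call the result $X'$. Its discriminant is the disjoint union of $D'$, $F$ and the other components of $\Delta$. This divisor is smooth, so by Lemma \ref{lem:local} the bundle $X'\to B'$ is regular and has no double lines.

Nothing has changed outside $T$, and an \'etale cover of a smooth variety is determined by its generic fiber. So the double covers of $D'$ and $F$ are $\wt D$ and $F\times_Z\wt Z$. Both are connected, and $X'\to B'$ is admissible.
\end{proof}

\section{Concrete examples with double lines}
We now prove Theorem \ref{thm:double}. Taking products with projective spaces, it suffices to treat $n=3$ in (1) and $n=4$ in (2). In both cases $X$ is birational to a fiber product of conic bundles over a rational surface.

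\subsection*{Two components over a threefold}
Let $S=\PP^1\times\PP^1$, with coordinates $x=x_1/x_0$ and $t=t_1/t_0$, and fix $e\in k-\{0,1\}$. Let $C\to S$ and $B\to S$ be the conic bundles defined by
\begin{align*}
q_C&=t_0(a^2+x_1ac+x_0x_1c^2)+t_1(b^2+x_0bc+x_0x_1c^2),\\
q_B&=n(u,v)+(t_0x_1^2+et_1x_0^2)vw+(1+e^2)t_0t_1w^2,
\end{align*}
where $n(u,v)=u^2+x_0x_1uv+x_0x_1(x_0+x_1)^2v^2$. Their discriminants are
\[
t_0t_1(t_0x_1^2+t_1x_0^2)\qquad\text{and}\qquad(t_0x_1^2+t_1x_0^2)(t_0x_1^2+e^2t_1x_0^2).
\]
Exchanging the indices $0$ and $1$, together with $a$ and $b$, preserves $q_C$. Up to rescaling $w$, it replaces $e$ by $e^{-1}$ in $q_B$. We use this symmetry to reduce statements at $t=\infty$ to statements at $t=0$.

\begin{proposition}\label{prop:three}
The threefold $B$ is smooth. The pull-back $C\times_SB$ is birational over $B$ to a regular conic bundle $X\to B$ whose discriminant consists of the two disjoint connected surfaces $D_0=\{t=0\}$ and $D_\infty=\{t=\infty\}$. Each of them contains a double line.
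\end{proposition}
\begin{proof}
The discriminant of $q_B$ is smooth except at $(0,0)$ and $(\infty,\infty)$. The fiber over $(0,0)$ is $u^2=0$. Along it
\[
dq_B=v^2dx+(evw+(1+e^2)w^2)dt,
\]
which is nonzero. So $B$ is smooth.

Let $\Gamma\simeq\PP^1$ be the curve $t=x^2$, and let $T=B_\Gamma$, a reduced divisor. Over $\Gamma$ we have
\[
q_C=n(x_0a+x_1b,c),\qquad q_B=n(u+(1+e)x_0x_1w,v).
\]
So the lines of both families are parametrized by the double cover $E\to\Gamma$ with equation $\theta^2+x\theta+x(1+x^2)=0$, which is a smooth connected curve. The family of lines of $B$ is a $\PP^1$-bundle $\wt T\subset T\times_\Gamma E$ over $E$, finite and birational over $T$.

The lines $x_0a+x_1b+\theta c=0$ embed $T\times_\Gamma E$ in the dual projective bundle of $C\times_SB$. Hence Proposition \ref{prop:erase} applies. It gives a conic bundle $X\to B$ with discriminant $D_0+D_\infty$.

The surface $D_0$ has equation $n(u,v)+x^2vw=0$. It is smooth except at the point $p$ where $x=u=v=0$. By Lemma \ref{lem:local} and symmetry, it remains to study $X$ over $p$. In the chart $w=1$, the functions $x,u,v$ are local coordinates on $B$, and
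\begin{equation}\label{eq:D4}
(1+e^2+ev)\,t=u^2+xuv+xv(x+v)+x^3v^2 .
\end{equation}
The multiplicity is $2$, so $X$ is flat over $p$.

Suppose that $X_p$ is a cross. Then the lines form an \'etale double cover of $D_0$, which is trivial over the curve $\{t=u=v=0\}\simeq\PP^1$. But the generic point of this curve is not on $T$, and its fiber is $a^2+xac+xc^2=0$, which is irreducible over $k(x)$. So $X_p$ is a double line, say $c^2=0$.

Suppose that $X$ is singular at a point of this line. After a linear change of coordinates the point is $[0:1:0]$, and then $s_{bb}\in\mathfrak m_p^2$. The functions \eqref{eq:disc} and \eqref{eq:D4} agree up to a unit. Their quadratic terms show that the linear part of $s_{ab}$ is a nonzero multiple of $u$. Modulo $u$, the cubic term of \eqref{eq:disc} is that of $s_{bc}^2s_{aa}$, so it is zero or has a square factor. The cubic term of a unit multiple of \eqref{eq:D4} is, modulo $u$, a nonzero multiple of $xv(x+v)$. This is a contradiction, so $X$ is smooth.
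\end{proof}

\begin{proposition}
The varieties $B$ and $X$ of Proposition \ref{prop:three} are rational.
\end{proposition}
\begin{proof}
By \eqref{eq:class}, the generic fibers over $S$ have classes
\begin{align*}
[B]&=\bigl[x+x^{-1},(x^2+t)(x^2+e^2t)\bigr),\\
[C]&=\bigl[(1+t)/x,\ t(x^2+t)\bigr)=[x^{-1},t)+[x+x^{-1},x^2+t).
\end{align*}
The last equality holds because both sides come from the form $x(1+t)\,dt/(t(x^2+t))$. The first formula shows that $B$ is birational to $n(u,v)=(x^2+t)/(x^2+e^2t)$. One can solve this equation for $t$, so $B$ is rational.

Let $C'$ be obtained from $C$ by replacing $t$ with $e^2t$. Then $[B]=[C]+[C']$. By \eqref{eq:swap}, $X$ is birational to $C\times_SC'$.

Let $\theta_1^2+x\theta_1+x=0$ and $\theta_2^2+\theta_2+x=0$. Let $N_j$ be the norm of the quadratic extension $k(x)(\theta_j)$ of $k(x)$. In the chart $c=1$, the equation of $C$ reads $t=N_1(a+\theta_1)/N_2(b+\theta_2)$. Eliminating $t$, we see that $C\times_SC'$ is birational to the variety over $k(x)$ defined by
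\[
N_1(\xi)=e^2N_2(\eta),\qquad\text{where }\ \xi=\frac{a'+\theta_1}{a+\theta_1},\quad\eta=\frac{b'+\theta_2}{b+\theta_2}.
\]
The relation $\xi(a+\theta_1)=a'+\theta_1$ recovers $a$ and $a'$ rationally from the two coordinates of $\xi$. The same holds for $\eta$. So we may use $\xi$ and $\eta$ as coordinates. The equation then defines the cone over a smooth quadric surface with the rational point $(\xi,\eta)=(e,1)$, and this cone is rational over $k(x)$.
\end{proof}

This proves Theorem \ref{thm:double}(1).

\subsection*{Many components over a fourfold}
Fix $r\ge1$. On $\PP^1$, with coordinate $t$, choose forms $P,Q$ of degree $r$ and $R$ of degree $2r$. We ask that $P$, $R$ and $R+P^2$ have simple roots and that $P$ be prime to $QR$. The equation $\theta^2+P\theta+PQ=0$ defines a double cover $H\to\PP^1$, which is a smooth curve of genus $r-1$. Its norm form is
\[
N(u+\theta v)=u^2+Puv+PQv^2 .
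\]

Let $S\to\PP^1$ be the projective completion of the total space of $\OO(2r)$, with fiber coordinate $\lambda=\lambda_1/\lambda_0$. Put $\mu=\lambda+R=\mu_1/\lambda_0$. Let $\OO_S(1)$ be the line bundle of which $\lambda_1$ and $\mu_1$ are sections. Let $Y_1\to S$ be the conic bundle
\[
\lambda_1yz=N\bigl(u+\theta(y+\lambda_0z)\bigr),
\]
whose discriminant is $\lambda_1(\lambda_1+P^2\lambda_0)$. Define $Y_2$ in the same way with $\mu_1$ in place of $\lambda_1$, and put $B=Y_1\times_SY_2$.

\begin{lemma}
The fourfold $B$ is smooth and connected, and $h^{1,2}(B)=4(r-1)$.
\end{lemma}
\begin{proof}
The discriminant of $Y_1$ is smooth except where $P=\lambda=0$. Over such a point $u=0$, and the differential of the equation is $Q(y+z)^2dP+yz\,d\lambda\ne0$. So $Y_1$ and $Y_2$ are smooth. By the choice of $R$, their discriminants meet only at smooth points, and transversally. The normal form of Lemma \ref{lem:local} shows that $B$ is smooth. It is connected because its fibers over $S$ are.

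Blow up the rational curve $\lambda_0=u=y=0$ in $Y_1$. With $z'=\lambda_0z$, the result is
\[
\lambda_1yz'=\lambda_0N\bigl(u+\theta(y+z')\bigr).
\]
This is also the blow-up of a $\PP^2$-bundle over $\PP^1$ along $yz'=N(u+\theta(y+z'))=0$, which is the disjoint union of two copies of $H$. Hence $h^{1,2}(Y_j)=2(r-1)$.

On $B$ there is an exact sequence
\[
0\to\Omega^1_S|_B\to\Omega^1_{Y_1}|_B\oplus\Omega^1_{Y_2}|_B\to\Omega^1_B\to0 .
\]
Pull-back along a flat conic bundle preserves the cohomology of vector bundles, and $\HH^i(S,\Omega^1_S)=0$ for $i\ge2$. So $h^{1,2}(B)=h^{1,2}(Y_1)+h^{1,2}(Y_2)$.
\end{proof}

Let $\rho:B\times_{\PP^1}H\to B$ be the projection. On its source, let $\mathcal I_1$ be the ideal generated by $\lambda_1$ and $u+\theta(y+\lambda_0z)$, in the coordinates of $Y_1$. Define $\mathcal I_2$ likewise from $Y_2$, and put $\mathcal I=\mathcal I_1\mathcal I_2$.

\begin{proposition}\label{prop:four}
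The sheaf $\rho_*\mathcal I$ is locally free. The form
\[
q(\xi,c)=\frac{N(\xi)}{\lambda_1\mu_1}+c^2
\]
on $\rho_*\mathcal I\oplus\OO_S(-1)$, with values in $\OO_S(-2)$, defines a regular conic bundle $X\to B$. Its discriminant is $P^2=0$, which has $r$ connected components, and all its singular fibers are double lines.
\end{proposition}
\begin{proof}
Suppose that $\mathcal I$ is locally generated by an element $g$ with $N(g)=\epsilon\lambda_1\mu_1$, where $\epsilon$ is a unit. In the basis $g,\theta g$ we then have
\begin{equation}\label{eq:eps}
q=\epsilon\,(a^2+Pab+PQb^2)+c^2 .
\end{equation}
This is the case where $P\ne0$. There $\rho$ is \'etale, and $\mathcal I_1$ defines one of the two conjugate components of the reduced divisor $\lambda_1=0$; the same goes for $\mathcal I_2$. So $X\to B$ is smooth where $P\neq0$.

Now take a point of $B$ where $P=0$. Trivialize $\OO(r)$ so that $Q=1$, and write $\pi=P$. If \eqref{eq:eps} holds, then along the fiber
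\[
dq=a^2d\epsilon+\epsilon(ab+b^2)d\pi .
\]
So $X$ is smooth there as soon as $d\epsilon$ and $d\pi$ are independent. As $\lambda_1$ and $\mu_1$ do not both vanish at the point, up to symmetry there are three cases.

\emph{Case 1: $\lambda_1\mu_1\neq0$.} Take $g=1$ and trivialize $\OO_S(1)$ by $\lambda_1$. Then $\epsilon=\lambda/\mu$. The functions $\epsilon$ and $\pi$ are local coordinates on $S$, and $B\to S$ is smooth at the point.

In the other two cases $\lambda=0$. Then $u=0$, $\mu$ is a unit, $\mathcal I=\mathcal I_1$, and $B\to Y_1$ is smooth at the point. We set $\lambda_0=1$.

\emph{Case 2: $\lambda=0$ and $yz\ne0$.} Set $y=1$. The element $g=u+\theta(1+z)$ has norm $\lambda z$. So it generates $\mathcal I$, and $\epsilon=z/\mu$. The functions $\pi,u,z$ are local coordinates on $Y_1$, and at the point $d\lambda$ and $d\mu$ are multiples of $d\pi$. Hence $d\epsilon$ and $d\pi$ are independent.

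\emph{Case 3: $\lambda=yz=0$.} Set $y+z=1$. The equation of $Y_1$ becomes $\lambda yz=u^2+\pi u+\pi$. So $\lambda$, $yz$ and $u$ are local coordinates on $Y_1$, and $d\pi=0$ at the point. The identities
\[
\theta\lambda=\lambda(u+\theta)+u\lambda,\qquad\theta(u+\theta)=(u+\pi)(u+\theta)+yz\,\lambda
\]
show that $\lambda$ and $u+\theta$ form a basis of $\rho_*\mathcal I$. In this basis
\[
q=\mu^{-1}(\lambda a^2+\pi ab+yz\,b^2)+c^2 .
\]
Along the fiber, $dq=\mu^{-1}(a^2d\lambda+b^2d(yz))$ is nonzero.

Thus $X$ is smooth. In all three cases the only mixed term of $q$ is a unit times $\pi ab$. So the fiber is a double line and the discriminant is $\pi^2$. Finally, the fibers of $B\to\PP^1$ over the $r$ roots of $P$ are connected.
\end{proof}

The last step adapts the treatment of torsors over Ch\^atelet surfaces as intersections of two quadrics, due to Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{CSS}.

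\begin{proposition}
The variety $X$ of Proposition \ref{prop:four} is rational.
\end{proposition}
\begin{proof}
Over $k(S)$, the variety $X$ is a product of three conics. By \eqref{eq:class}, their classes are $[Q/P,g)$ for
\[
g=\lambda\mu,\qquad g=\lambda(\lambda+P^2),\qquad g=\mu(\mu+P^2).
\]
By \eqref{eq:swap} we may replace the second value by $\mu(\lambda+P^2)$. Put $K=k(t)$, $s=1/\mu$ and $c=(c_1,c_2,c_3)=(R,R+P^2,P^2)$. Dividing by $\mu^2$, we see that $X$ is birational to the fourfold over $K$ given by
\[
N(\xi_j)=1+c_js\qquad(j=1,2,3),
\]
where each $\xi_j$ varies in the $K$-plane $K(\theta)$. With $\eta_j=\xi_j+1$, the equations become
\begin{equation}\label{eq:eta}
N(\eta_j)+\Tr(\eta_j)=c_js .
\end{equation}

Let $\Lambda\simeq\PP^1_K$ be the line of all $[e_1:e_2:e_3]$ with $\sum e_jc_j=0$. Over $K(\Lambda)$, consider the quadric threefold
\[
\mathcal Q:\quad\sum e_j\Tr(\eta_j)=\sum e_jN(\eta_j)=0\qquad\text{in }\PP^5 .
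\]
The form $\sum e_jN(\eta_j)$ is nondegenerate. The hyperplane is the orthogonal of the vector $(1,1,1)$, on which the form takes the value $e_1+e_2+e_3\neq0$. Hence $\mathcal Q$ is smooth. It is a quadric in five variables over a field of transcendence degree two over $k$, so it has a rational point by the Tsen--Lang theorem. Thus the function field of $\mathcal Q$ is purely transcendental over $K$, of transcendence degree four.

At the generic point of \eqref{eq:eta}, the three traces $\Tr(\eta_j)$ are algebraically independent over $K$. So there is a unique $e\in\Lambda$ with $\sum e_j\Tr(\eta_j)=0$, and it is a generic point of $\Lambda$. By \eqref{eq:eta}, the point $[\eta]$ lies on $\mathcal Q$.

Conversely, $[\eta]$ determines $\eta$ and $s$ rationally. Indeed, if $\eta=\kappa\eta^0$, then $\kappa$ is the unique scalar for which the vector $(\kappa N(\eta^0_j)+\Tr(\eta^0_j))_j$ is proportional to $c$. Since the transcendence degrees agree, $X$ and $\mathcal Q$ have the same function field.
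\end{proof}

This proves Theorem \ref{thm:double}(2).

\end{document}
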